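# Quantum symmetry groups of inductive limits without traces or compatible filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skalski and Sołtan proved that the quantum symmetry group of an inductive limit of C\*-algebras with orthogonal filtrations is the projective limit of the quantum symmetry groups, provided that the states are traces and each filtration is contained in the next. We remove both hypotheses. For an increasing sequence of separable algebras, it suffices that the quantum symmetry groups form a projective system making the inclusions equivariant. Their limit is then the quantum symmetry group of an orthogonal filtration of the limit algebra, with respect to a faithful state. Every projective sequence of second countable compact quantum groups occurs in this way. Every second countable compact quantum group is the quantum symmetry group of an orthogonal filtration of the CAR algebra.

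## 1. Introduction

An *orthogonal filtration* of a unital C\*-algebra $A$ consists of a faithful state $\phi$ and a family $\mathcal V$ of finite-dimensional subspaces, called *blocks*. One block is $\mathbb C1$, the blocks are mutually orthogonal for $\langle a,b\rangle=\phi(a^*b)$, and they span a dense \*-subalgebra. Banica and Skalski [BS] proved that there is a universal compact quantum group acting on $A$ and preserving every block. This is the *quantum symmetry group* $\operatorname{QSym}(A,\mathcal V)$.

### Previous results

The first limit theorem, for certain spectral triples, is due to Bhowmick, Goswami and Skalski [BGS]; see [SS, Theorem 3.1] for its corrected form. To my knowledge, the strongest one so far is the following.

**Theorem** (Skalski–Sołtan [SS, Theorem 3.4]). *Let $A_1\subset A_2\subset\cdots$ have orthogonal filtrations $(\phi_n,\mathcal V_n)$. Assume that*

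- *(a) every block of $\mathcal V_n$ is a block of $\mathcal V_{n+1}$, so that $\phi_{n+1}$ extends $\phi_n$;*
- *(b) every $\phi_n$ is a trace.*

*Then $\bigcup_n\mathcal V_n$ is an orthogonal filtration of $\varinjlim A_n$, with quantum symmetry group $\varprojlim\operatorname{QSym}(A_n,\mathcal V_n)$.*

In related work, Thibault de Chanvalon [TdC] extends the existence theorem to Hilbert modules, still with a faithful state. Bassi, Conti, Farsi and Latrémolière [BCFL] prove convergence results for classical isometry groups of inductive limits.

Skalski and Sołtan point out two limitations of their theorem. Without (b), the limit state need not be faithful. Condition (a) fails in natural examples where the quantum symmetry groups nevertheless form a projective system. They suggest, before their Proposition 3.3, that the projective limit might still be the quantum symmetry group of some structure, and they verify this for duals of symmetric groups. We prove it in general.

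### New results

Let $(A_i)_{i\in I}$ be a directed system of unital C\*-algebras with injective unital connecting maps. We regard the $A_i$ as subalgebras of $A=\varinjlim A_i$. Let $(\phi_i,\mathcal V_i)$ be an orthogonal filtration of $A_i$, with quantum symmetry group $G_i$. **The states need not be traces, and no relation is assumed between the states or blocks at different levels.**

Let $G_j^\circ\subset G_j$ be the stabiliser of all blocks of all $\mathcal V_i$ with $i\le j$ (Lemma 2.1). Call the system *coherent* if $G_j^\circ=G_j$ for all $j$. This holds exactly when there are morphisms $G_j\to G_i$ making the inclusions $A_i\subset A_j$ equivariant (Section 3). So coherence is just the condition needed to speak of $\varprojlim G_i$ and its action on $A$.

**Theorem A.**

1. *The $G_i^\circ$ form a projective system. Its limit $G$ has an action on $A$ that is universal among the actions preserving every $\mathcal V_i$.*

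*Assume further that $I$ is countable and each $A_i$ is separable.*

2. *If the system is coherent, then $A$ has an orthogonal filtration $(\psi,\mathcal W)$ such that an action on $A$ preserves $\mathcal W$ if and only if it preserves every $\mathcal V_i$. Consequently*
$$\operatorname{QSym}(A,\mathcal W)=\varprojlim\operatorname{QSym}(A_i,\mathcal V_i).$$
*One can take for $\psi$ any faithful $G$-invariant state, except that if the fixed-point algebra $A^G$ is $\mathbb C^2$, then $\psi$ must not be uniform on it. Such states exist.*

3. *Without coherence, $G$ is the quantum symmetry group of an orthogonal filtration of $A\oplus A$.*

Part 1 contains the Skalski–Sołtan theorem, and its proof follows their universal-property argument. Part 2 is the main result. Here there is in general no limit state, and blocks at different levels can be in arbitrary relative position. We construct $\mathcal W$ by two generic choices. The filtration is therefore not canonical, but the class of actions preserving it is.

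The second theorem determines which projective sequences occur. A compact quantum group is *second countable* if it has at most countably many classes of irreducible representations.

**Theorem B.**

1. *Let $G$ be a second countable compact quantum group and $D$ an infinite-dimensional UHF algebra. Then $G$ is the quantum symmetry group of an orthogonal filtration of $D$. It is also the projective limit of the quantum symmetry groups of a coherent sequence of matrix algebras with limit $D$. The state on $D$ can be taken to be the trace if and only if $G$ is of Kac type.*
2. *Every projective sequence $G_1\leftarrow G_2\leftarrow\cdots$ of second countable compact quantum groups, with arbitrary morphisms, is the sequence of quantum symmetry groups of a coherent sequence of separable C\*-algebras.*

For comparison, Brannan, Gromada, Matsuda, Skalski and Wasilewski [BGMSW] realise every *finite* quantum group as the quantum automorphism group of a quantum graph. Like them, and like Frucht classically, we describe a symmetry group by a family of structures and then merge the family into one structure. Their merging step enlarges the algebra, whereas in Theorem A(2) the algebra is prescribed.

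## 2. Preliminaries

We use the standard theory of compact quantum groups [DK, NT]. Write $\mathcal O(G)$ for the Hopf \*-algebra of $G$ and $C_r(G)$ for its reduced C\*-algebra, on which the Haar state $h$ is faithful. A morphism $H\to G$ is a Hopf \*-homomorphism $f:\mathcal O(G)\to\mathcal O(H)$. Projective limits are given by $\mathcal O(\varprojlim G_i)=\varinjlim\mathcal O(G_i)$. The symbols $\odot$ and $\otimes$ denote algebraic and minimal tensor products.

An *action* is an injective unital \*-homomorphism $\alpha:A\to A\otimes C_r(G)$ with $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$ whose *core* $\alpha^{-1}(A\odot\mathcal O(G))$ is dense. The core is a \*-subalgebra and an $\mathcal O(G)$-comodule. A subspace is *invariant*, or *preserved*, if it is a subcomodule of the core. An action preserves a family of subspaces if it preserves each member.

**(P1) Invariant subspaces.** Every invariant subspace is a direct sum of finite-dimensional irreducible ones. Sums, intersections, adjoints and spans of products of invariant subspaces are invariant.

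Suppose $\phi$ is a faithful invariant state on an invariant unital \*-subalgebra. Then the finite-dimensional invariant subspaces of that subalgebra are unitary representations for $\phi(a^*b)$. In particular, the orthogonal complement of one inside another is invariant. If $\phi$ is faithful and invariant on $A$, the orthogonal projection $P_E:A\to E$ onto a finite-dimensional invariant subspace satisfies
$$\alpha P_E=(P_E\otimes\mathrm{id})\alpha .$$
This holds on the core by unitarity, and on $A$ by continuity. An action preserving an orthogonal filtration preserves its state.

**(P2) Extension.** Let $\phi$ be a faithful state on $A$ and $\mathcal B$ a dense unital \*-subalgebra. Let $\alpha:\mathcal B\to\mathcal B\odot\mathcal O(G)$ be a $\phi$-preserving unital \*-homomorphism making $\mathcal B$ a comodule. Then $\alpha$ extends to an action on $A$.

Indeed, with $\Omega$ the GNS vector, $U(b\Omega\otimes\xi)=\alpha(b)(\Omega\otimes\xi)$ defines a unitary on $L^2(A,\phi)\otimes L^2(G)$, and $\alpha(b)=U(b\otimes1)U^*$.

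**(P3) Pull-backs.** An action $\beta$ of $H$ is the *pull-back* of $\alpha$ along $f:\mathcal O(G)\to\mathcal O(H)$ if $\beta=(\mathrm{id}\otimes f)\alpha$ on the core of $\alpha$. A pull-back preserves every $\alpha$-invariant subspace. By (P2), pull-backs exist whenever $\alpha$ has a faithful invariant state.

It suffices to check $\beta=(\mathrm{id}\otimes f)\alpha$ on a dense subspace of the core. To see this, extend $\delta=(\mathrm{id}\otimes f)\Delta$ to $C_r(G)$ by (P2). Then $(\alpha\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\delta)\alpha$ holds on the dense subspace, hence on $A$. So for $a$ in the core, the injective map $\alpha\otimes\mathrm{id}$ takes the same value at $\beta(a)$ and at $(\mathrm{id}\otimes f)\alpha(a)$.

**(P4) Existence** [BS, Lemma 2.6 and Theorem 2.7]. For an orthogonal filtration $\mathcal V$, the quantum group $\operatorname{QSym}(A,\mathcal V)$ has a $\mathcal V$-preserving action that is *universal*: every $\mathcal V$-preserving action is its pull-back along a unique morphism.

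**Lemma 2.1.** *Let $K$ act on $A$ preserving an orthogonal filtration $\mathcal V$, and let $\mathcal E$ be any family of finite-dimensional subspaces of $A$.*

1. *There is a quantum subgroup $K_{\mathcal E}\subset K$, the stabiliser of $\mathcal E$, such that a morphism $H\to K$ factors through $K_{\mathcal E}$ if and only if the pulled-back action preserves $\mathcal E$.*
2. *Suppose that $\mathcal E=\{X_Z\}$, where $Z$ runs over some set of blocks and $X_Z\subset Z$. Let $p_Z\in B(Z)$ be the orthogonal projection onto $X_Z$. For every block $Z_0$, the space $\operatorname{End}_{K_{\mathcal E}}(Z_0)$ is spanned by the compositions $Z_0\to\cdots\to Z_0$ of $K$-intertwiners and operators $1_Y\otimes p_Z\otimes1_{Y'}$. Here all spaces involved are finite-dimensional unitary representations of $K$.*

*Proof.* (1) Let $\beta$ be a $\mathcal V$-preserving action of $H$. We claim that $E\in\mathcal E$ is invariant if and only if all the maps $T=P_VP_E|_{V'}$, for $V,V'\in\mathcal V$, are intertwiners.

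Necessity follows from (P1). Conversely, if they are intertwiners, then for $v\in V'$,
$$(P_V\otimes\mathrm{id})\beta(P_Ev)=\beta(P_VP_Ev)=(P_V\otimes\mathrm{id})(P_E\otimes\mathrm{id})\beta(v).$$
The maps $P_V\otimes\mathrm{id}$ separate points, as one sees by slicing the second leg. Hence $\beta(P_Ev)=(P_E\otimes\mathrm{id})\beta(v)\in E\odot\mathcal O(H)$. The vectors $P_Ev$ span $E$, which proves the claim.

Let $u^V$ be the representation of $K$ on $V$. The entries of all the matrices $Tu^{V'}-u^VT$ span a coideal of $\mathcal O(K)$. Define $\mathcal O(K_{\mathcal E})$ as the quotient by the Hopf \*-ideal it generates.

(2) Keep the objects of $\operatorname{Rep}K$ and take as morphisms the spans of the stated compositions. These spaces are closed under composition, tensor products and adjoints, and conjugates are inherited from $\operatorname{Rep}K$. By Woronowicz's Tannaka–Krein theorem ([Wo], [NT, §2.3]), there is a morphism $L\to K$ such that they are exactly the spaces of $L$-intertwiners.

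Every $p_Z$ is an $L$-intertwiner, so $L\to K$ factors through $K_{\mathcal E}$. Thus every $K_{\mathcal E}$-intertwiner lies in the stated span. The reverse inclusion is clear. ∎

## 3. Proof of Theorem A(1)

Put $\mathcal A_i=\operatorname{span}\mathcal V_i$. By (P4) and Lemma 2.1, the action $\alpha_j^\circ$ of $G_j^\circ$ is universal among actions on $A_j$ preserving all $\mathcal V_i$ with $i\le j$. For $k\ge j$, the action $\alpha_k^\circ$ preserves $\mathcal A_j$, so it restricts to an action on $A_j$ of this kind. This gives morphisms $G_k^\circ\to G_j^\circ$. By uniqueness they form a projective system.

Pull each $\alpha_j^\circ$ back to $G=\varprojlim G_i^\circ$. For $j\le k$, the resulting actions agree on $\mathcal A_j$, hence on $A_j$. They are isometric, so together they extend to an action $\alpha$ on $A$. It preserves every $\mathcal V_i$.

Let $\beta$ be an action of $H$ on $A$ preserving every $\mathcal V_i$. Its restriction to $A_j$ is the pull-back of $\alpha_j^\circ$ along a unique morphism $H\to G_j^\circ$. By uniqueness these morphisms are compatible. They define a unique $f:\mathcal O(G)\to\mathcal O(H)$ with $\beta=(\mathrm{id}\otimes f)\alpha$ on $\sum_j\mathcal A_j$. By (P3), $\beta$ is the pull-back of $\alpha$ along $f$. ∎

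If the system is coherent, the morphisms $G_j\to G_i$ just constructed make the inclusions equivariant. Conversely, if equivariant morphisms exist, then $G_j$ preserves $\mathcal V_i$ for $i\le j$, so $G_j^\circ=G_j$. By (P4), a coherent system has the following property:

$$\text{an action on }A\text{ that preserves }\mathcal V_j\text{ also preserves }\mathcal V_i\text{ for all }i\le j. \tag{C}$$

## 4. Encoding invariant subspaces in one filtration

In this section, $\alpha$ is any action of a compact quantum group $G$ on $A$, and $\mathcal A\subset A$ is a dense invariant unital \*-subalgebra of at most countable dimension. Applying $(\mathrm{id}\otimes h)\alpha$ shows that $\mathcal A^G$ is dense in $A^G$.

Call a state $\psi$ on $A$ *admissible* if it is faithful and invariant and if, when $A^G=\mathbb Cp+\mathbb C(1-p)$ for a nontrivial projection $p$, it satisfies $\psi(p)\ne\frac12$.

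**Lemma 4.1.** *Admissible states exist.*

*Proof.* Since $A$ is separable, it has a faithful state $\omega$. When $A^G\cong\mathbb C^2$ we can arrange $\omega(p)\neq\frac12$. The state $\psi=(\omega\otimes h)\alpha$ is invariant and agrees with $\omega$ on $A^G$. It is faithful because $\alpha$ is injective and a product of faithful states is faithful on the minimal tensor product. ∎

An action that preserves a block $X$ also preserves $X^*$. We will choose the blocks so that their adjoints overlap enough other blocks to force all further invariance. The next lemma makes this choice. In it, a *basis* is an orthonormal family that spans algebraically.

**Lemma 4.2.** *Let $M,N$ be complex inner product spaces of at most countable dimension, and let $s:N\to M$ be an antilinear bijection. Given bases $(e_k)$ of $M$ and $(c_l)$ of $N$, join $k$ to $k'$ if some $sc_l$ is orthogonal to neither $e_k$ nor $e_{k'}$.*

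1. *For every $(c_l)$ there is a basis $(e_k)$ for which this graph is connected.*
2. *If $N=M$, the graph can be made connected with $c_k=e_k$ for all $k$, unless $\dim M=2$ and $s$ has no eigenvector.*

*Proof.* We use two observations.

(i) For a nonzero vector $v$ in a finite-dimensional space, there is a basis with no member orthogonal to $v$.

(ii) If $t$ is a nonzero antilinear operator on a space of dimension at least 2, then $tx\notin\mathbb Cx$ for some $x$. Otherwise, for independent $x,y$, write $tx=\lambda x$ and $ty=\mu y$. Considering $x+y$ gives $\lambda=\mu$, and considering $x+iy$ gives $\lambda=-\mu$. Hence $t=0$.

The case $\dim M\le1$ is trivial. Suppose $\dim M=2$. Part 1 follows from (i). For part 2, the real polynomial $|\langle x,sx\rangle|^2$ is nonzero at an eigenvector, and $|\det(x,sx)|^2$ is nonzero somewhere by (ii). Choose a unit vector $e_1$ at which both are nonzero, and complete it to a basis. Then $se_1$ joins 1 and 2.

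Now suppose $\dim M\ge3$, and fix a basis $(b_k)$. If $M$ is finite-dimensional, let $J_1$ be the whole index set. Otherwise put $J_r=\{2r-1,2r,2r+1\}$ for $r\ge1$. Let $M_r=\operatorname{span}\{b_k:k\in J_r\}$. Choose independent Haar-distributed unitaries $w_r$ of $M_r$, extended by the identity on the other $b_k$, and set
$$w=\Big(\prod_{r\text{ even}}w_r\Big)\Big(\prod_{r\text{ odd}}w_r\Big),\qquad e_k=wb_k .$$
The sets $J_r$ with $r$ of a given parity are disjoint. So $w$ is a well-defined isometric bijection of $M$, and $(e_k)$ is a basis. In part 2, put $c_k=e_k$.

Each $\langle e_k,sc_l\rangle$ is a real-analytic function of finitely many $w_r$. Unitary groups are connected, so this function is either identically zero or almost surely nonzero. It therefore suffices to show that any two distinct $k,k'\in J_r$ are joined for *some* value of the parameters. All such pairs are then almost surely joined simultaneously, and the graph is connected.

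Set all parameters except $w_r$ equal to the identity. Suppose that some $sc_l$ is not orthogonal to $M_r$, where in part 2 we require $l\notin J_r$. Then $c_l$ does not depend on $w_r$, and (i) gives a suitable $w_r$. In part 1 such an $l$ always exists, because $s$ is onto.

In the remaining case of part 2, surjectivity of $s$ shows that $t=P_{M_r}s|_{M_r}$ is nonzero. Choose a unit vector $x\in M_r$ with $tx\notin\mathbb Cx$, and an index $l\in J_r\setminus\{k,k'\}$. Put $e_l=x$. By (i), applied in $M_r\ominus\mathbb Cx$, complete $x$ to a basis of $M_r$ whose other members are not orthogonal to $tx$. Then $se_l$ joins $k$ and $k'$. ∎

The excluded case leads to a definition. An isotypic component $Z$ of $\mathcal A$ is **exceptional** if $Z=Z^*$, its multiplicity is exactly two, and it contains no irreducible subspace $X$ with $X=X^*$. The component $\mathcal A^G$ contains $\mathbb C1$, so it is never exceptional.

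A $G$-invariant subspace $E\subset\mathcal A$ is **saturated** if $E\cap Z\in\{0,Z\}$ for every exceptional $Z$. By the definition of an exceptional component, every $G$-invariant subspace with $E=E^*$ is saturated.

**Proposition 4.3.** *For every admissible $\psi$ there is an orthogonal filtration $(\psi,\mathcal W_0)$ spanning $\mathcal A$ such that*

- *its blocks are $G$-invariant and include all exceptional components;*
- *every action preserving $\mathcal W_0$ preserves every saturated subspace.*

*In particular, if there are no exceptional components, an action preserves $\mathcal W_0$ if and only if it preserves all $G$-invariant subspaces of $\mathcal A$.*

*Proof.* **Construction.** Let $\mathcal A\cap\ker\psi=\bigoplus_\pi Z_\pi$ be the isotypic decomposition, which is orthogonal. Let $\mathcal H_\pi$ be the Hilbert space of $\pi$, and put $M_\pi=\operatorname{Hom}_G(\mathcal H_\pi,Z_\pi)$. By Schur's lemma, the formula
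$$\langle T\xi,T'\eta\rangle=\langle T,T'\rangle\langle\xi,\eta\rangle$$
defines an inner product on $M_\pi$. The irreducible subspaces of $Z_\pi$ are the ranges $X(T)$ of the nonzero $T\in M_\pi$, and they correspond bijectively to the lines of $M_\pi$.

Choose an antilinear bijection $j:\mathcal H_\pi\to\mathcal H_{\bar\pi}$ such that the comodule maps satisfy $\delta_{\bar\pi}j=(j\otimes *)\delta_\pi$. Then $(sT)\xi=(Tj\xi)^*$ defines an antilinear bijection $s:M_{\bar\pi}\to M_\pi$ with
$$X(sT)=X(T)^*.$$
If $\pi=\bar\pi$, the eigenvectors of $s$ correspond to the self-adjoint irreducible subspaces. So the case excluded in Lemma 4.2 occurs exactly for the exceptional components. It does not occur for the trivial representation $\mathbf 1$, since $Z_{\mathbf 1}$ is spanned by self-adjoint elements.

From each non-exceptional pair $\{\pi,\bar\pi\}$ choose one member $\pi$. Use Lemma 4.2 to choose bases $(e_k)$ of $M_\pi$ and $(c_l)$ of $M_{\bar\pi}$ with connected graph, taking them equal if $\pi=\bar\pi$. Let $\mathcal W_0$ consist of $\mathbb C1$, the exceptional components, and all the spaces $X(e_k)$ and $X(c_l)$.

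**Non-exceptional components.** Let $\beta$ be an action of $H$ preserving $\mathcal W_0$. It preserves $\psi$ and each $X(sc_l)=X(c_l)^*$. For $\xi\in\mathcal H_\pi$,
$$P_{X(e_{k'})}P_{X(sc_l)}\,e_k\xi=\frac{\langle e_{k'},sc_l\rangle\langle sc_l,e_k\rangle}{\|sc_l\|^2}\;e_{k'}\xi .$$
So by (P1), if $k$ and $k'$ are joined, the map $e_{k'}e_k^{-1}:X(e_k)\to X(e_{k'})$ is $H$-equivariant.

By connectedness, there is one $H$-comodule structure on $\mathcal H_\pi$ for which every $e_k$ is equivariant. Every $T\in M_\pi$ is then equivariant too. Thus $\beta$ preserves every $G$-invariant subspace of $Z_\pi$. Taking adjoints gives the same for $Z_{\bar\pi}$.

**Fixed points.** We show that $\beta$ fixes $\mathcal A^G=\mathbb C1\oplus Z_{\mathbf 1}$ pointwise. We may assume $Z_{\mathbf 1}\ne0$. By the previous step, there is a group-like $g\in\mathcal O(H)$ with $\beta(x)=x\otimes g$ for all $x\in Z_{\mathbf 1}$.

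There exist $x,y\in Z_{\mathbf 1}$ with $xy\notin\mathbb C1$. If $\dim Z_{\mathbf 1}=1$, take $x=y=p-\psi(p)1$ and use admissibility. If $\dim Z_{\mathbf 1}\geq2$, take nonzero orthogonal $x,y\in Z_{\mathbf 1}$ with $x=x^*$. If both $x^2$ and $xy$ were scalars, then $x$ would be invertible and $xy=\psi(xy)1=0$, which is impossible.

For such a pair, write $xy=\lambda1+z$ with $0\ne z\in Z_{\mathbf 1}$. Multiplicativity of $\beta$ gives
$$(\lambda1+z)\otimes g^2=\lambda1\otimes1+z\otimes g .$$
Hence $g^2=g$, and so $g=1$.

Finally, a saturated subspace is the sum of its isotypic parts. Each part is either an exceptional block or is covered by the last two steps. ∎

## 5. Proof of Theorem A(2) and A(3)

Let $(G,\alpha)$ be given by Theorem A(1), and let $\mathcal A$ be the \*-algebra generated by all the $\mathcal A_i$. It is dense and $G$-invariant. Since $A_i$ is separable, $\mathcal V_i$ has at most countably many nonzero blocks. So $\mathcal A$ has at most countable dimension, and Section 4 applies.

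### Part 2

Fix an admissible $\psi$. Take $\mathcal W_0$ from Proposition 4.3, and put $K=\operatorname{QSym}(A,\mathcal W_0)$. It remains to split each exceptional block in two. This is where coherence is used.

**Step 1: when is $\mathcal V_i$ preserved?** The spaces $\mathcal A_i$ and $\mathcal A_i\cap\ker\phi_i$ are $G$-invariant and self-adjoint, hence saturated. So every action preserving $\mathcal W_0$ preserves $\mathcal A_i$ and the state $\phi_i$ on it.

Say that $i$ *splits* an exceptional component $Z$ if $Z\cap V$ is $G$-irreducible for some $V\in\mathcal V_i$. In that case $Z\subset\mathcal A_i$ by saturation, and $Z=\bigoplus_{V\in\mathcal V_i}(Z\cap V)$. There are thus exactly two nonzero intersections, which we call the *$i$-pieces* of $Z$. Each is the $\phi_i$-orthogonal complement of the other in $Z$.

For an action $\beta$ preserving $\mathcal W_0$, we obtain two facts.

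- **(F1)** If $\beta$ preserves one $i$-piece of $Z$, it preserves the other.
- **(F2)** $\beta$ preserves $\mathcal V_i$ if and only if it preserves all $i$-pieces of all exceptional components.

Fact (F1) follows from (P1) applied to $\phi_i$. For (F2), each $i$-piece is the intersection of a block of $\mathcal V_i$ with a block of $\mathcal W_0$. Conversely, each block of $\mathcal V_i$ is the sum of a saturated subspace and some $i$-pieces.

**Step 2: the parameter space.** Call an exceptional component *mobile* if it has at least three distinct pieces as $i$ ranges over $I$.

A non-mobile $Z$ either has no pieces, or has the same two pieces at every level that splits it. For each such $Z$, fix a $G$-irreducible $X_Z\subset Z$, choosing a piece if there is one.

For mobile $Z$, let $X_Z$ vary over the set $S_Z$ of all $G$-irreducible subspaces of $Z$. Through the $\psi$-orthogonal projection $p_Z$ onto $X_Z$, identify $S_Z$ with the 2-sphere of minimal projections in $\operatorname{End}_G(Z)\cong M_2(\mathbb C)$. Give
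$$S=\prod_{Z\text{ mobile}}S_Z$$
the product of the uniform probability measures.

For $\mathbf X\in S$, let $K_{\mathbf X}\subset K$ be the stabiliser of all the $X_Z$, mobile or not. The action $\alpha$ preserves $\mathcal W_0$ and every $X_Z$, so it is pulled back from $K_{\mathbf X}$. Hence, for every exceptional $Z$,
$$\operatorname{End}_{K_{\mathbf X}}(Z)\subset\operatorname{End}_G(Z)\cong M_2(\mathbb C). \tag{1}$$

**Step 3: for a mobile $Z_0$, equality holds in (1) for some $\mathbf X$.** Take three distinct pieces of $Z_0$, and choose $j\in I$ above the levels at which they occur. Choose $\mathbf X$ so that $X_Z$ is a $j$-piece whenever $j$ splits $Z$. For non-mobile $Z$, this already holds by Step 2.

By (F1) and (F2), $K_{\mathbf X}$ preserves $\mathcal V_j$. By (C), it preserves $\mathcal V_i$ for every $i\le j$. By (F2), it therefore preserves the three chosen pieces. So $\operatorname{End}_{K_{\mathbf X}}(Z_0)$ is a unital \*-subalgebra of $M_2(\mathbb C)$ containing three distinct rank-one projections. It must be all of $M_2(\mathbb C)$.

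**Step 4: equality holds for almost every $\mathbf X$.** By Lemma 2.1(2), at the point found in Step 3 there are four linearly independent endomorphisms of $Z_0$ that are compositions of $K$-intertwiners and operators $1\otimes p_Z\otimes1$.

Keep the $K$-intertwiners in these four expressions fixed, and let $\mathbf X$ vary. We obtain elements
$$T_1(\mathbf X),\dots,T_4(\mathbf X)\in\operatorname{End}_{K_{\mathbf X}}(Z_0)$$
depending polynomially on finitely many of the $p_Z$. Their Gram determinant is a real-analytic function on a finite product of spheres, and it is not identically zero. It is therefore nonzero almost everywhere. So equality holds in (1) for $Z_0$ and almost every $\mathbf X$.

There are at most countably many mobile components. We can thus fix one $\mathbf X$ for which equality holds for all of them.

**Step 5: the filtration.** Obtain $\mathcal W$ from $\mathcal W_0$ by replacing each exceptional block $Z$ with $X_Z$ and its $\psi$-orthogonal complement in $Z$. Then $(\psi,\mathcal W)$ is an orthogonal filtration of $A$ with $G$-invariant blocks.

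An action preserving every $\mathcal V_i$ is a pull-back of $\alpha$ by Theorem A(1). So it preserves $\mathcal W$.

Conversely, let $\beta$ preserve $\mathcal W$. Then it preserves $\mathcal W_0$ and every $X_Z$, so it is pulled back from $K_{\mathbf X}$. If $Z$ is mobile, equality in (1) shows that $\beta$ preserves every $G$-invariant subspace of $Z$, and in particular every piece. If $Z$ is not mobile, $\beta$ preserves its pieces by the choice of $X_Z$ and (F1). By (F2), $\beta$ preserves every $\mathcal V_i$.

The two classes of actions coincide, so they have the same universal object. Hence $\operatorname{QSym}(A,\mathcal W)=G=\varprojlim G_i$. ∎

### Part 3

Let $G$ act diagonally on $A\oplus A$. The algebra $\mathcal A\oplus\mathcal A$ has no exceptional component. Indeed, a self-adjoint component of multiplicity two has the form $X\oplus X$ with $X=X^*$ irreducible, and it contains $X\oplus0$.

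Take the filtration given by Proposition 4.3; it is preserved by $\alpha\oplus\alpha$. Any action $\beta$ preserving it also preserves $\mathcal A\oplus0$, $0\oplus\mathcal A$ and the diagonal copy of $\mathcal A$. Hence $\beta=\beta_0\oplus\beta_0$, where $\beta_0$ is the restriction of $\beta$ to the diagonal.

Since $\beta$ preserves $V\oplus0$ for every $V\in\mathcal V_i$, the action $\beta_0$ preserves every $\mathcal V_i$. By Theorem A(1), $\beta$ is the pull-back of $\alpha\oplus\alpha$ along a unique morphism. ∎

## 6. Proof of Theorem B

In the setting of Section 4, call the action on $\mathcal A$ *rich* if

- every irreducible representation of $G$ has multiplicity at least three in $\mathcal A$;
- for all irreducible $\pi,\sigma$ there are irreducible subspaces $X,Y\subset\mathcal A$ of these types such that multiplication $X\odot Y\to\mathcal A$ is injective.

Both conditions pass from an invariant subalgebra to any larger one.

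**Lemma 6.1.** *Suppose $\alpha$ is rich on $\mathcal A$. Then every action preserving all $G$-invariant subspaces of $\mathcal A$ is the pull-back of $\alpha$ along a unique morphism. Consequently, for every faithful invariant state $\psi$, there is an orthogonal filtration $(\psi,\mathcal W_0)$ spanning $\mathcal A$ with quantum symmetry group $(G,\alpha)$.*

*Proof.* Let $\beta$ be such an action of $H$. Each nonzero $T\in\operatorname{Hom}_G(\mathcal H_\pi,\mathcal A)$ has $H$-invariant range, so it induces an $H$-comodule structure on $\mathcal H_\pi$.

This structure does not depend on $T$. That is clear for proportional maps. If $T,T'$ are linearly independent, their ranges meet in zero. Projecting the invariant range of $T+T'$ onto these two ranges shows that $T$, $T'$ and $T+T'$ induce the same structure.

Let $v^\pi$ be the matrix of this structure and $u^\pi$ the matrix of $\pi$, in the same basis. By the Peter–Weyl decomposition, $f(u^\pi_{ab})=v^\pi_{ab}$ defines a coalgebra map $f:\mathcal O(G)\to\mathcal O(H)$. It is the unique linear map with $\beta=(\mathrm{id}\otimes f)\alpha$ on $\mathcal A$. It is unital and \*-preserving, because $\alpha$ and $\beta$ are and every $\pi$ occurs in $\mathcal A$.

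Take $X,Y$ as in the definition of richness, with bases $(x_a)$ and $(y_b)$ transforming by $u^\pi$ and $u^\sigma$. Computing $\beta(x_ay_b)$ in two ways gives
$$\sum_{c,d}x_cy_d\otimes f(u^\pi_{ca}u^\sigma_{db})=\sum_{c,d}x_cy_d\otimes f(u^\pi_{ca})f(u^\sigma_{db}).$$
The products $x_cy_d$ are linearly independent, so $f$ is multiplicative. Thus $f$ is a Hopf \*-homomorphism, and (P3) gives the first assertion.

A rich action has no exceptional components and has $\dim\mathcal A^G\ge3$. The second assertion follows from Proposition 4.3. ∎

*Proof of Theorem B(1).* Write $D=\bigotimes_kM_{d_k}(\mathbb C)$ with $d_k\ge2$. Enumerate the irreducible representations of $G$, allowing repetitions. Let $R_n$ be the direct sum of the trivial representation and the first $n$ of them.

We define unitary representations $L_n$, and put $Y_n=L_1\otimes\cdots\otimes L_n$. Let $L_1$ be trivial of dimension $d_1$. For $n\ge2$, let $L_n$ be the direct sum of $\overline{Y_{n-1}}\otimes R_n$ and a trivial representation. Here the bar denotes the unitary conjugate, and the trivial summand is chosen so that $\dim L_n$ is the product of the next several unused $d_k$. Then $Y_n$ contains $R_n$ for $n\ge2$, and $\mathcal D=\bigcup_nB(Y_n)$ is dense in $D$.

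Let $u_n$ be the representation on $Y_n$. The actions $x\mapsto u_n(x\otimes1)u_n^*$ are compatible with the inclusions $B(Y_n)\otimes1\subset B(Y_{n+1})$. They define an action $\alpha$ on $D$.

The action is trivial on the tensor factor $B(L_1)$. So all multiplicities in $B(Y_n)$ are multiples of $d_1^2\ge4$.

Given $\pi$ and $\sigma$, take $n$ so that $Y_n$ contains a fixed unit vector $\xi_0$ and copies of $\mathcal H_\pi$ and $\mathcal H_{\bar\sigma}$. The spaces
$$X=\{|\xi\rangle\langle\xi_0|:\xi\in\mathcal H_\pi\},\qquad Y=\{|\xi_0\rangle\langle\eta|:\eta\in\mathcal H_{\bar\sigma}\}$$
are irreducible of types $\pi$ and $\sigma$. Their products are the operators $|\xi\rangle\langle\eta|$, so multiplication is injective on $X\odot Y$. Hence $\alpha$ is rich on $\mathcal D$, and Lemmas 4.1 and 6.1 realise $G$ on $D$.

Next, $B(Y_n)$ has no exceptional components. By Proposition 4.3 it has a filtration $\mathcal V_n$ preserved by exactly those actions that preserve all its $G$-invariant subspaces. These subspaces include the blocks of all earlier $\mathcal V_m$, so the sequence is coherent. An action on $D$ preserves every $\mathcal V_n$ if and only if it preserves all $G$-invariant subspaces of $\mathcal D$. By Theorem A(1) and Lemma 6.1, the projective limit is $G$.

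If $G$ is of Kac type, the entrywise adjoint of $u_n$ is unitary. So the trace of $D$ is invariant and can be used as $\psi$. Conversely, a filtration with a tracial state has a quantum symmetry group of Kac type [BS, Theorem 2.10]. ∎

*Proof of Theorem B(2).* For each $k$, take a rich action of $G_k$ on $\mathcal D_k\subset D_k$ as above, with a faithful invariant state $\psi_k$. Form the reduced free products
$$(A_n,\phi_n)=(D_1,\psi_1)*\cdots*(D_n,\psi_n),$$
so that $A_n\subset A_{n+1}$. A reduced free product of faithful states is faithful, by Dykema's theorem [Dy]. The algebraic unital free product $\mathcal A_n$ of $\mathcal D_1,\dots,\mathcal D_n$ is a dense subalgebra of $A_n$.

For $k\le n$, let $G_n$ act on $\mathcal D_k$ through the given morphism $G_n\to G_k$. By the universal property of the free product, these coactions extend to $\mathcal A_n$. The kernel of $\phi_n$ in $\mathcal A_n$ is spanned by alternating products of the invariant spaces $\mathcal D_k\cap\ker\psi_k$. So $\phi_n$ is invariant, and (P2) gives an action on $A_n$.

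This action is rich because $\mathcal A_n\supset\mathcal D_n$. By Lemma 6.1 it is the universal action for an orthogonal filtration spanning $\mathcal A_n$. By construction, the inclusions are equivariant for the given morphisms. ∎

## 7. Examples and sharpness

**7.1. The limit state can fail to be faithful even under (a).** Let $A$ be the unitisation of the compact operators on $\ell^2(\mathbb N)$, and let $A_n=M_n(\mathbb C)+\mathbb C1$. Let $\phi$ be given by a density operator with kernel $\mathbb Cv$, where $v$ has infinite support.

Then $\phi(a^*a)=0$ exactly when $a=|w\rangle\langle v|$ for some $w$. No nonzero operator of this form lies in any $A_n$. So $\phi$ is faithful on each $A_n$ but not on $A$. The blocks $\mathbb C1$, $A_1\ominus\mathbb C1$, $A_2\ominus A_1,\dots$ give filtrations of the $A_n$ satisfying (a). These blocks determine $\phi$, so they are not orthogonal for any faithful state on $A$. Theorem A(2) supplies an orthogonal filtration with the same symmetries.

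**7.2. Coherent systems violating (a).** The even and odd sequences of symmetric group algebras in [SS, §5] are coherent. Preserving the word-length filtration at every level is equivalent, by taking orthogonal complements, to preserving the partitions used there. So Theorem A(1) contains [SS, Theorems 5.4 and 5.5].

For an example with incompatible states, let $B_n$ be the ball of radius $n\ge1$ in the 3-regular tree. Filter $C(B_n)$ by the eigenspaces of the graph Laplacian, with the uniform state. Embed it in $C(B_{n+1})$ by the retraction that collapses each leaf onto its neighbour. This embedding does not preserve the states.

A magic unitary commuting with a matrix commutes with the indicator matrix of each value of its entries. So the quantum symmetry group of $C(B_{n+1})$ commutes with the adjacency matrix $a$ and with the projection $q$ onto the leaves. It therefore restricts to quantum automorphisms of $B_n$. The embedding is $x\mapsto x+qax$, with $x$ extended by zero, so it is equivariant. The system is coherent, and Theorem A(2) applies.

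**7.3. Injectivity of the connecting maps cannot be dropped.** Let $G$ be the alternating group on four points, with a rich action on a UHF algebra $D$. The diagonal action on $A_n=\mathbb C^4\oplus(\mathbb C^4\otimes D)$ is rich. So $A_n$ has a filtration with quantum symmetry group $G$.

The connecting maps $(x,y)\mapsto(x,x\otimes1)$ are equivariant. The inductive limit is $\mathbb C^4$, and the projective limit $G$ acts faithfully on it. But $G$ is doubly transitive, so the only orthogonal filtration of $\mathbb C^4$ that it preserves is $\{\mathbb C1,1^\perp\}$. The quantum symmetry group of this filtration contains $S_4$.

**7.4. Countability cannot be dropped in Theorem A(2).** Let $A$ be the unitisation of $c_0(\Lambda)$, with $\Lambda$ uncountable. It is the limit of the algebras $\mathbb C^F+\mathbb C1$ over finite $F\subset\Lambda$. Proposition 4.3, applied to the trivial group, gives each of these a filtration with trivial quantum symmetry group. This system is coherent, but $A$ has no faithful state.

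In Theorem A(3), Proposition 4.3 allows $A$ in place of $A\oplus A$ whenever there are no exceptional components. I do not know whether this is always possible for non-coherent systems.
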